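\documentclass[11pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\hahn}[1]{#1(\!(T^\Gamma)\!)}
\newcommand{\Lloc}{L^1_{\mathrm{loc}}}
\DeclareMathOperator{\fr}{fr}
\DeclareMathOperator{\ini}{in}

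\begin{document}
\title{Fatou--Bieberbach Domains and Differentially Algebraic Entire Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given a regular polynomial automorphism of $\CC^n$, such as a H\'enon map, we study the entire curves consisting of points with bounded forward orbit. We show that no such curve is differentially algebraic, even after a change of parameter. Thus the attracting basins and stable manifolds of these automorphisms receive no nonconstant differentially algebraic map from any $\CC^m$. This extends Ritt's theorem on Poincar\'e functions to regular automorphisms in every dimension, and proves a conjecture of Frank. We deduce it from a finiteness theorem for the rates at which polynomials grow along an arbitrary differentially algebraic entire curve.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

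\subsection{Transcendental functions from iteration}

\subsubsection{Poincar\'e functions}
Poincar\'e \cite{Poincare} introduced the solutions of systems
\[\Phi(qt)=H(\Phi(t)),\qquad \Phi=(\Phi_1,\dots,\Phi_n),\]
with $H$ rational and $|q|>1$, as a new class of transcendental functions. To decide whether they really are new, one asks whether they are \emph{differentially algebraic}, that is, whether each $\Phi_i$ and finitely many of its derivatives satisfy a nontrivial polynomial relation over $\CC$. The differentially algebraic functions include the elementary, elliptic, hypergeometric and Painlev\'e functions, and are closed under algebraic operations and composition. For $n=1$, Ritt \cite{Ritt} proved that the only transcendental differentially algebraic Poincar\'e functions are those coming from $\exp$, $\cos$ and $\wp$.

\subsubsection{Fatou--Bieberbach domains}
For $n\geq2$ the map $H$ can be invertible and still have interesting dynamics. Let $H$ be a polynomial automorphism of $\CC^n$ of degree at least $2$. Following Sibony \cite{Sibony}, we call $H$ \emph{regular} if the top-degree homogeneous parts of $H$ and $H^{-1}$ have no common zero other than the origin. The basic examples are the H\'enon maps $(x,y)\mapsto(y,p(y)+ax)$ with $\deg p\geq 2$ and $a\neq0$. We write
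\[K^+=\{z\in\CC^n: (H^j(z))_{j\geq0}\text{ is bounded}\}.\]
This set contains the stable manifold of every saddle point and the basin of every attracting cycle. The basin of an attracting fixed point is a Fatou--Bieberbach domain: a proper open subset of $\CC^n$ which is biholomorphic to $\CC^n$ \cite{RR}.

Such a domain contains a huge supply of entire curves, very few of which satisfy a functional equation. The question we address is whether any of them can be written in terms of classical functions. It has recently come up in model theory, since a parametrization of such a domain can be used to define the real line \cite{Frank}, whereas Zilber's conjecture predicts that the exponential function cannot.

\subsection{Differential equations without a parameter}
By an \emph{entire curve} we mean a nonconstant holomorphic map $\Phi:\CC\to\CC^n$. We say $\Phi$ is \emph{weakly differentially algebraic} if, for a nonconstant coordinate $x$ of $\Phi$, the field
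\[K_\Phi=\CC\left(\frac{d^m\Phi_i}{dx^m}: 1\leq i\leq n,\ m\geq0\right)\]
has finite transcendence degree over $\CC$. This holds if the $\Phi_i$ are differentially algebraic, but it is insensitive to the parametrization. For instance, it holds for any entire curve which is tangent to an algebraic foliation by curves and not contained in its singular locus.

A holomorphic map $\CC^m\to\CC^n$ is \emph{differentially algebraic} if its coordinates and all their partial derivatives generate a field of finite transcendence degree over $\CC$.

\subsection{Main results}
Our answer to the question is as follows.

\begin{theorem}\label{thm:intro}
Let $H$ be a regular polynomial automorphism of $\CC^n$. Then:
\begin{enumerate}[label=\alph*)]
\item No entire curve with image in $K^+$ is weakly differentially algebraic.
\item Every differentially algebraic holomorphic map $\CC^m\to\CC^n$ with image in $K^+$ is constant.
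\item If $\Phi$ is a nonconstant holomorphic germ at $0\in\CC$ with $\Phi(qt)=H(\Phi(t))$, where $|q|\neq0,1$, then $\Phi$ extends to an entire curve, and this curve is not weakly differentially algebraic.
\end{enumerate}
\end{theorem}

\begin{rem}
For $n=2$, part (a) says that $x,y,dy/dx,d^2y/dx^2,\dots$ are algebraically independent along every entire curve in $K^+$. By \cite{FM}, a polynomial automorphism of $\CC^2$ is conjugate to a regular or a triangular one, and an attracting fixed point of a triangular one attracts every point. Thus the theorem applies to every Fatou--Bieberbach domain which is an attracting basin of a polynomial automorphism of the plane.
\end{rem}

\begin{rem}
All three statements fail if regularity is simply dropped, even when the degrees of the iterates grow exponentially (see Example \ref{eg:trace}). We do not classify the differentially algebraic solutions of Poincar\'e's equation for arbitrary rational $H$.
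\end{rem}

Theorem \ref{thm:intro} is a special case of two more general results.
\begin{enumerate}
\item The curve need not lie in $K^+$. It is enough that the escape rate $G^+$ be of smaller order than $\log\|\Phi\|$ along it (Theorem \ref{thm:green}).
\item No dynamics is needed. If $\Phi$ is weakly differentially algebraic, then the real numbers $\alpha$ for which some polynomial map $P$ satisfies
\[\log^+\|P\circ\Phi\|=\alpha\log^+\|\Phi\|+O(1)\]
generate a finitely generated group (Theorem \ref{thm:ratios}). There is no restriction on the growth of $\Phi$ or on the order of its differential equations.
\end{enumerate}
The link is that along a curve in $K^+$, the iterates $P=H^j$ give $\alpha=(\deg H^{-1})^{-j}$.

\subsection{Previous work}
Ritt's theorem was extended to other local conjugacies in one variable by Becker--Bergweiler \cite{BB}. H\'enon maps are known to preserve no algebraic curve \cite{BS} and no algebraic foliation \cite{Brunella}. The closest result to ours is due to Frank \cite[Theorem C]{Frank}. He shows that a coordinate $f$ of the linearizing map of a particular H\'enon basin is not given by a term in $\exp$ and functions such as $(\sin t)/t$, and conjectures that this remains true when all Mittag-Leffler functions with positive integer parameters are allowed \cite[Conjecture 6.15]{Frank}. We prove this in \S\ref{sec:frank}.

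Our argument combines several known techniques. The divisibility at infinity of H\'enon maps appears in the solenoids of Hubbard--Oberste-Vorth \cite{HOV} and in the eigenvaluations of Favre--Jonsson \cite{FJ}. The principle that a differential equation only permits finitely generated groups of exponents is due to Ostrowski \cite{Ostrowski} for Dirichlet series and to Grigor'ev--Singer \cite{GS} for series with real exponents, and Lemma \ref{lem:newton} is a variant of the Newton polygon argument behind it. Their theorems concern a given series in one variable, and an entire curve has no such expansion in general. We obtain a substitute from the theory of valued differential fields \cite{Scanlon,ADH}, using a valuation constructed from scaling limits of subharmonic functions. Such limits are a standard tool in value distribution theory \cite{Eremenko}.

\subsection{Outline of Paper}
In \S2 we attach a group of frequencies to a valued differential field and prove a finiteness theorem for it. In \S3 we realize the growth rates of polynomials along an entire curve as frequencies, which gives the general form of our result. In \S4.1 we turn to automorphisms and prove Theorem \ref{thm:intro}. We treat Frank's function and existential definability in \S4.2, and give further examples in \S4.3.

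\section{Frequencies of valued differential fields}

Let $F$ be a field with a derivation $\partial$ and a valuation $v$, whose valuation ring $\cO$ contains $\QQ$ and has maximal ideal $\fm$. The value group may have any rank. The derivation is \emph{small} if $\partial\fm\subset\fm$. In this case $\partial\cO\subset\cO$ \cite[\S4.4]{ADH}, so the residue field is a differential field. We say $F$ is \emph{monotone} if $\partial h/h\in\cO$ for all $h\in F^\times$; the derivation is then small.

\begin{defn}
If $F$ is monotone, the \emph{frequency} $\fr(h)$ of $h\in F^\times$ is the class of $\partial h/h$ in $\cO/\fm$.
\end{defn}

The frequencies form an additive subgroup $\fr(F^\times)$ of the residue field. We identify any subfield of $\cO$ with its image in the residue field. The goal of this section is the following.

\begin{theorem}\label{thm:freq}
Let $F$ be monotone and let $k_0\subset\cO$ be a subfield on which $\partial$ vanishes. Suppose $F$ is generated over $k_0$, as a differential field, by finitely many elements which are differentially algebraic over $k_0$. Then the group $\fr(F^\times)\cap k_0$ is finitely generated.
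\end{theorem}

Note that $F$ is a finitely generated field over $k_0$, but neither its value group nor its residue field is finitely generated for that reason alone.

\subsection{Hahn series}
Let $k$ be a differential field of characteristic $0$ and $\Gamma$ an ordered abelian group. The field $\hahn{k}$ of series $\sum y_\gamma T^\gamma$ with well-ordered support is monotone for the derivation
\[\partial\sum y_\gamma T^\gamma=\sum y_\gamma'T^\gamma .\]
A series with leading coefficient $e$ has frequency $e'/e$. We recall why this example is universal; compare \cite{Scanlon}.

We need the following results from \cite{ADH}, in which all valued differential fields have small derivation and residue characteristic $0$.
\begin{enumerate}[label=(\roman*)]
\item The algebraic closure again has small derivation [Proposition 6.2.1].
\item Any differential field extension of the residue field is induced by an extension with the same value group [\S6.3].
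\item If the residue field has nonzero derivation, there is a spherically complete immediate extension [Corollary 6.9.5].
\item Suppose every nonzero linear differential operator over the residue field is surjective on it. If the field is spherically complete, then it is differential-henselian [Corollary 7.0.2], and the residue field lifts to a differential subfield of $\cO$ [Proposition 7.1.3]. Differential-henselianity implies that for a monic linear differential equation over $\cO$, each solution in the residue field lifts to a solution in $\cO$.
\item A monotone field whose residue field is as in (iv) has only one spherically complete immediate extension, up to isomorphism [Theorem 7.4.3].
\end{enumerate}

\begin{proposition}\label{prop:hahn}
Every monotone $F$ embeds, as a valued differential field, in some $\hahn{k}$ with $k$ differentially closed.
\end{proposition}

\begin{proof}
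Applying (i), (ii) and (iii) in turn, we obtain a spherically complete extension $L$ with small derivation, whose residue field $k$ is differentially closed and whose value group $\Gamma$ is the divisible hull of $v(F^\times)$. In particular $L$ is algebraically closed. It is monotone, since every element of $L^\times$ has a power which is a unit times an element of $F^\times$. By (iv) we may view $k$ as a differential subfield of $L$.

For $h\in L^\times$, the equation $\partial z=(\partial h/h)z$ has a nonzero solution in the residue field, hence a unit solution $z$ by (iv). Then $h/z$ is a constant with the same valuation as $h$. Thus $v$ maps the nonzero constants of $L$ onto $\Gamma$. The kernel is divisible because the constant field is algebraically closed, so there is a homomorphic section $\gamma\mapsto T^\gamma$. Now $L$ and $\hahn{k}$ are both spherically complete immediate extensions of $k(T^\Gamma)$, and we conclude by (v).
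\end{proof}

For the rest of the section $k$ is differentially closed and $C$ is its field of constants, which is algebraically closed. The constants of $\hahn{k}$ form the field $\hahn{C}$.

\begin{lemma}\label{lem:newton}
Let $y=\sum y_\gamma T^\gamma\in\hahn{k}$ be differentially algebraic over $\hahn{C}$. For $\eta\in\Gamma$, let $k_\eta$ be the differential field generated over $C$ by the $y_\gamma$ with $\gamma<\eta$.
\begin{enumerate}
\item Each $y_\eta$ is differentially algebraic over $C$.
\item There are a finite set $\Sigma\subset\Gamma$ and finitely many nonzero linear differential operators $L_m$, with coefficients in $\bigcup_\eta k_\eta$, such that for every $\eta\notin\Sigma$ we have $L_m(y_\eta)\in k_\eta$ for some $m$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a nonzero differential polynomial $Q$ over $\hahn{k}$, let $v(Q)$ be the least valuation of a coefficient, and let $\ini(Q)\in k\{Y\}$ be the coefficient of $T^{v(Q)}$. If $a\in\cO$ has residue $\bar a$, then the substitution $Y\mapsto Y-a$ preserves $v(Q)$ and replaces $\ini(Q)$ by $\ini(Q)(Y-\bar a)$.

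Choose a nonzero differential polynomial $P$ over $\hahn{C}$ with $P(y)=0$, and write $P(y+Y)=\sum_{m\geq1}P_m(Y)$ with $P_m$ homogeneous of degree $m$. Since $T^\eta$ is a constant,
\[Q_\eta(Y):=P(y+T^\eta Y)=\sum_{m\geq 1}T^{m\eta}P_m(Y).\]
Write $y=y_{<\eta}+T^\eta a$, where $y_{<\eta}=\sum_{\gamma<\eta}y_\gamma T^\gamma$. Then $a\in\cO$ has residue $y_\eta$, and $Q_\eta(Y-a)=P(y_{<\eta}+T^\eta Y)$ has coefficients in $\hahn{k_\eta}$. Therefore
\begin{equation}\label{eq:initial}
\ini(Q_\eta)(Y-y_\eta)\in k_\eta\{Y\}.
\end{equation}
This differential polynomial is nonzero and vanishes at $y_\eta$. Part (1) follows by induction along the support of $y$.

Let $\Sigma$ be the finite set of $\eta$ at which two of the values $v(P_m)+m\eta$, with $P_m\neq0$, coincide. For $\eta\notin\Sigma$ we have $\ini(Q_\eta)=\ini(P_m)$ for a single $m\geq1$. The homogeneous parts of \eqref{eq:initial} of degrees $m$ and $m-1$ are then
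\[\ini(P_m)\qquad\text{and}\qquad-\sum_i y_\eta^{(i)}\,\frac{\partial \ini(P_m)}{\partial Y^{(i)}},\]
so both have coefficients in $k_\eta$. For each $m$ arising in this way, fix a monomial which occurs in at least one $\partial\ini(P_m)/\partial Y^{(i)}$, and let $\ell_{m,i}$ be its coefficient in $\partial\ini(P_m)/\partial Y^{(i)}$. The operators $L_m(Y)=\sum_i\ell_{m,i}Y^{(i)}$ satisfy (2).
\end{proof}

\subsection{Exponentials}
We need two classical facts about differential fields $C\subset B\subset k$.

\begin{lemma}\label{lem:exp}\leavevmode
\begin{enumerate}
\item Suppose $z\in k$ and $z'\in B$. If $e\in B(z)^\times$ and $e'/e\in C$, then $e\in B$.
\item If $B$ is a finitely generated field over $C$, then $\Lambda=\{e'/e:e\in B^\times\}\cap C$ is a finitely generated group.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $z$ is algebraic over $B$, it differs from its normalized trace by a constant, so $z\in B$. Otherwise the translations $z\mapsto z+c$ with $c\in C$ are differential automorphisms of $B(z)$ over $B$. Each multiplies $e$ by a constant, so the zeros and poles of the rational function $e$ are invariant under translation. Hence there are none.

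(2) Elements with distinct logarithmic derivatives in $C$ are eigenvectors of the derivation for distinct eigenvalues, so they are linearly independent over $C$. Applying this to monomials, elements whose logarithmic derivatives are $\QQ$-linearly independent members of $C$ are algebraically independent over $C$. Thus $\Lambda$ has finite rank. Choose $e_1,\dots,e_r\in B^\times$ whose logarithmic derivatives generate a subgroup $\Lambda_0\subset\Lambda$ of full rank, and put $B_0=C(e_1,\dots,e_r)$. If $e'/e\in\Lambda$, then a power of $e$ lies in $B_0$. So $e$ lies in the algebraic closure $B_1$ of $B_0$ in $B$, which is finite over $B_0$. After clearing denominators, the first observation also shows that elements with logarithmic derivatives in distinct cosets of $\Lambda_0$ are linearly independent over $B_0$. Hence $[\Lambda:\Lambda_0]\leq[B_1:B_0]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:freq}]
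Embed $F$ in $\hahn{k}$ by Proposition \ref{prop:hahn}. Then $k_0\subset\hahn{C}$, and the image of $k_0$ in the residue field lies in $C$. Apply Lemma \ref{lem:newton} to each of the finitely many generators $y$ of $F$. Let $B\subset k$ be the differential field generated over $C$ by the following elements, for all the generators at once:
\begin{itemize}
\item the $y_\eta$ with $\eta\in\Sigma$;
\item the coefficients of the operators $L_m$;
\item a fundamental system of solutions in $k$ of each equation $L_m(Y)=0$.
\end{itemize}
These are finitely many elements, all differentially algebraic over $C$. Thus $B$ is a finitely generated field over $C$.

We now adjoin the remaining coefficients $y_\eta$, taking the generators one at a time and the exponents in increasing order. When we reach $y_\eta$, the differential field $B_*\supset B$ constructed so far contains $k_\eta$, and hence contains $L_m(y_\eta)$ for some $m$. If $L_m$ has order $0$ then $y_\eta\in B_*$. Otherwise let $\varphi_1,\dots,\varphi_r\in B$ be its fundamental system. By variation of constants, $y_\eta=\sum z_i\varphi_i$ with $z_i\in k$ and $z_i'\in B_*$, and we adjoin the $z_i$ one by one.

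Taking unions at limit stages, we arrive at a differential field $B'$ which contains all coefficients of all generators. Thus $F\subset\hahn{B'}$. By Lemma \ref{lem:exp}(1) and transfinite induction, every $e\in B'^\times$ with $e'/e\in C$ lies in $B$. If $h\in F^\times$ and $\fr(h)\in k_0$, this applies to the leading coefficient of $h$. So $\fr(F^\times)\cap k_0$ is contained in the group of Lemma \ref{lem:exp}(2).
\end{proof}

\section{Growth ratios of entire curves}

\subsection{The differential field of a curve}
We give $\CC^n$ the maximum norm. For an entire curve $\Phi$ we put
\[U(t)=\log^+\|\Phi(t)\|,\qquad M(r)=\max_{|t|\leq r}U(t).\]

\begin{lemma}\label{lem:basic}\leavevmode
\begin{enumerate}
\item The field $K_\Phi$ is unchanged if $x$ is replaced by any nonconstant element of $\CC(\Phi_1,\dots,\Phi_n)$.
\item If the $\Phi_i$ are differentially algebraic, then $\Phi$ is weakly differentially algebraic.
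\item If $\Phi$ is weakly differentially algebraic and $x$ is a nonconstant coordinate, then each $\Phi_i$ is differentially algebraic over $\CC$ for the derivation $x\,d/dx$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $\tilde x$ is such an element, then $K_\Phi$ contains $d\tilde x/dx\neq0$, so it is closed under $d/d\tilde x$. The situation is symmetric. (2) The field generated by the $\Phi_i$ and their derivatives in $t$ has finite transcendence degree and contains $K_\Phi$. (3) The field $K_\Phi$ is closed under $x\,d/dx$.
\end{proof}

\begin{defn}
A real number $\alpha$ is a \emph{growth ratio} of $\Phi$ if there is a polynomial map $P:\CC^n\to\CC^m$ with
\[\max_{|t|\leq r}\Bigl|\log^+\|P(\Phi(t))\|-\alpha U(t)\Bigr|=o(M(r))\qquad\text{as }r\to\infty .\]
\end{defn}

\begin{theorem}\label{thm:ratios}
The growth ratios of a weakly differentially algebraic entire curve generate a finitely generated additive group.
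\end{theorem}

\subsection{Scaling limits}
Before the proof we choose regions on which to look at $\Phi$. We shall use the compactness theorem for subharmonic functions \cite[Theorems 3.2.12 and 3.2.13]{Hormander}. Let $u_j$ be subharmonic and locally uniformly bounded above on a connected open subset of $\CC$. Then either $u_j\to-\infty$ locally uniformly, or a subsequence converges in $\Lloc$ to a subharmonic function $u$. Along such a subsequence, the first derivatives also converge in $\Lloc$, and $\limsup u_j\leq u$ at every point.

Let $\Pi=\{s\in\CC:\operatorname{Re}s<1/2\}$.

\begin{lemma}\label{lem:scaling}
Let $\Phi$ be any entire curve. There are a constant $c$, an infinite set $J$ of positive integers, and maps $\psi_j(s)=t_je^{w_js}$ for $j\in J$, with $t_j\in\CC^\times$, such that:
\begin{enumerate}
\item $2^{-j}\leq w_j\leq c\,2^j$;
\item $|\psi_j|\leq r_j$ on $\Pi$, where $M(r_j)=2^{j+2}$;
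\item $2^{-j}U\circ\psi_j$ converges in $\Lloc(\Pi)$ to a nonconstant subharmonic function $u$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $\tau\mapsto M(e^\tau)$ is convex, nondecreasing and unbounded. For large $j$ let $\tau_j$ be the point where it equals $2^j$, and put $w_j=\tau_{j+1}-\tau_j$. The slopes $2^j/w_j$ are nondecreasing, so $w_j\leq c\,2^j$ for some $c$, and $w_{j+1}\leq 2w_j$. Since $\sum w_j=\infty$, the sequence $g_j=2^jw_j$ is unbounded. So there are infinitely many $j$ with $g_{j+1}\geq\max(g_j,4)$. For these $j$ we have $w_{j+1}\geq w_j/2$ and $g_j\geq g_{j+1}/4\geq1$, which gives (1).

Choose $t_j$ with $|t_j|=e^{\tau_{j+1}}$ and $U(t_j)=2^{j+1}$. On $\Pi$ we have $\log|\psi_j|\leq\tau_{j+1}+w_j/2\leq\tau_{j+2}$, which gives (2). The functions $2^{-j}U\circ\psi_j$ take values in $[0,4]$ on $\Pi$, equal $2$ at the origin, and are at most $1$ for $\operatorname{Re}s\leq-1$. A subsequence therefore converges to a subharmonic $u$ with $u(0)\geq2$ and $u\leq1$ on $\operatorname{Re}s<-1$.
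\end{proof}

\subsection{Growth ratios as frequencies}

\begin{proof}[Proof of Theorem \ref{thm:ratios}]
If the theorem fails, then it fails for some countable set of growth ratios. So let $\alpha_1,\alpha_2,\dots$ be growth ratios, with polynomial maps $P_1,P_2,\dots$, and put $U_l=\log^+\|P_l\circ\Phi\|$. Let $k_0\subset\CC$ be a countable field containing the $\alpha_l$, the coefficients of the $P_l$, and the coefficients of differential equations as in Lemma \ref{lem:basic}(3) for all $i$ and all nonconstant coordinates $x$. Put $\theta=t\,d/dt$ and consider the countable ring of entire functions
\[\cR=k_0[\theta^m\Phi_i:1\leq i\leq n,\ m\geq0].\]
We will construct a monotone field from a quotient of $\cR$, in which each $\alpha_l$ is a frequency.

\emph{Step 1: The quotient.}
Take $J$, $\psi_j$ and $u$ as in Lemma \ref{lem:scaling}. All limits are taken along $J$, which we freely replace by an infinite subset. By parts (2) and (3) of that lemma,
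\begin{equation}\label{eq:limits}
2^{-j}U\circ\psi_j\to u,\qquad 2^{-j}U_l\circ\psi_j\to\alpha_lu\qquad\text{in }\Lloc(\Pi).
\end{equation}
For $h\in\cR$ write $h_j=h\circ\psi_j$. Then
\begin{equation}\label{eq:theta}
(\theta h)_j=w_j^{-1}h_j' .
\end{equation}
We have $\|\Phi\circ\psi_j\|\leq\exp(2^{j+2})$ on $\Pi$, and $w_j^{-1}\leq2^j$. By the Cauchy estimates, the functions $2^{-j}\log|h_j|$ are therefore locally uniformly bounded above on $\Pi$ for each $h\in\cR$. By a diagonal argument we may assume that for every $h\in\cR$ they either tend to $-\infty$ locally uniformly, or converge in $\Lloc$ to a subharmonic function $u_h$.

Let $\cN$ be the set of $h$ of the first kind. It is an ideal. It is prime, since $1\notin\cN$ and $u_{gh}=u_g+u_h$ for $g,h\notin\cN$. It is stable under $\theta$, again by \eqref{eq:theta} and the Cauchy estimates. Let $E$ be the fraction field of $\cR/\cN$, with the derivation induced by $\theta$.

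\emph{Step 2: The valuation.}
Write $D=2\,\partial/\partial s$, so that $D\log|h_j|=h_j'/h_j$. After another diagonal argument, the countably many convergent sequences above, and their first derivatives, converge almost everywhere. Since $u$ is nonconstant, $Du\neq0$ on a set of positive measure. We can thus choose $s_0\in\Pi$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item For $h\notin\cN$, both $2^{-j}\log|h_j(s_0)|$ and $2^{-j}(h_j'/h_j)(s_0)$ have finite limits.
\item Each $U\circ\psi_j$ agrees near $s_0$ with $\log|h_j|$, where $h$ is $1$ or a coordinate of $\Phi$. The same holds for each $U_l\circ\psi_j$, with $h$ equal to $1$ or a coordinate of $P_l\circ\Phi$. Here $h$ and the neighborhood may depend on $j$ and $l$.
\item For some $\lambda\in\CC^\times$ we have $2^{-j}D(U\circ\psi_j)(s_0)\to\lambda$, and $2^{-j}D(U_l\circ\psi_j)(s_0)\to\alpha_l\lambda$ for all $l$.
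\end{enumerate}
Property (b) holds almost everywhere because two holomorphic functions have the same modulus either everywhere or on a null set, and (c) comes from \eqref{eq:limits}.

Fix a nonprincipal ultrafilter $\omega$ on $J$. For $g,h\in\cR$ with $g\notin\cN$, put
\[\pi(h/g)=\lim_\omega\frac{h_j(s_0)}{g_j(s_0)}\in\CC\cup\{\infty\}.\]
By (a), the ratios tend to $0$ when $h\in\cN$. Two fractions representing the same element of $E$ differ by a fraction of this kind, so $\pi$ is a well-defined place of $E$. It is the identity on $k_0$. We equip $E$ with the valuation ring $\cO=\pi^{-1}(\CC)$, whose maximal ideal is $\pi^{-1}(0)$.

\emph{Step 3: The derivation.}
By (b), there is an $x\in\{1,\Phi_1,\dots,\Phi_n\}$ such that $U\circ\psi_j=\log|x_j|$ near $s_0$ for $\omega$-almost all $j$. For these $j$ we have $|x_j(s_0)|\geq1$, so $x\notin\cN$. By (c),
\[\lim_\omega 2^{-j}\frac{x_j'(s_0)}{x_j(s_0)}=\lambda\neq0 .\]
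In particular $x$ is a nonconstant coordinate. Moreover \eqref{eq:theta} and $w_j\leq c\,2^j$ give $|(\theta x)_j(s_0)|\geq|\lambda|/(2c)$ for $\omega$-almost all $j$, so $\theta x\notin\cN$. Thus
\[\partial=\frac{x}{\theta x}\,\theta\]
defines a derivation both on $\cR[1/\theta x]$, where it is $x\,d/dx$, and on $E$. The homomorphism $\cR[1/\theta x]\to E$ commutes with it. For $h\in\cR\setminus\cN$ we have
\begin{equation}\label{eq:freq}
\pi\left(\frac{\partial h}{h}\right)=\pi\left(\frac{x\,\theta h}{h\,\theta x}\right)=\frac1\lambda\lim_j 2^{-j}\frac{h_j'(s_0)}{h_j(s_0)},
\end{equation}
which is finite by (a). Hence $(E,\partial)$ is monotone.

\emph{Step 4: Conclusion.}
Let $F\subset E$ be the differential subfield, for $\partial$, generated over $k_0$ by the images of the $\Phi_i$. It is monotone. The equations from Lemma \ref{lem:basic}(3) hold in $\cR[1/\theta x]$, and hence in $E$. So Theorem \ref{thm:freq} applies to $F$.

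Fix $l$. By (b) there is an $h$, equal to $1$ or to a coordinate of $P_l\circ\Phi$, such that $U_l\circ\psi_j=\log|h_j|$ near $s_0$ for $\omega$-almost all $j$. As before $h\notin\cN$, so the image of $h$ lies in $F^\times$. By (c) and \eqref{eq:freq}, its frequency is $\alpha_l$. Thus all the $\alpha_l$ lie in the finitely generated group $\fr(F^\times)\cap k_0$.
\end{proof}

\section{Entire curves and polynomial automorphisms}

We now apply Theorem \ref{thm:ratios} to the iterates of an automorphism.

\subsection{Background on Green functions}
Let $H$ be a regular polynomial automorphism of $\CC^n$, and let $d_\pm\geq2$ be the degree of $H^{\pm1}$. The Green functions of $H$ are
\[G^\pm(z)=\lim_{j\to\infty}d_\pm^{-j}\log^+\|H^{\pm j}(z)\|.\]
The next lemma is standard \cite{Sibony}, and we recall the short argument.

\begin{lemma}\label{lem:green}
The limits exist and satisfy $G^+\circ H=d_+G^+$ and $G^-\circ H=d_-^{-1}G^-$. Moreover,
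\[\log^+\|z\|=\max(G^+(z),G^-(z))+O(1)\qquad\text{on }\CC^n.\]
\end{lemma}

\begin{proof}
Choose $b\geq0$ with $\log^+\|H^{\pm1}(z)\|\leq d_\pm\log^+\|z\|+b$ for all $z$. The sequences $d_\pm^{-j}(\log^+\|H^{\pm j}(z)\|+b)$ are then nonincreasing. So the limits exist, satisfy the functional equations, and are at most $\log^+\|z\|+b$.

By regularity there are $\epsilon>0$ and $R>1$ such that $\{\|z\|\geq R\}$ is the union of the two sets
\[V^\pm=\{z:\|z\|\geq R,\ \|H^{\pm1}(z)\|\geq\epsilon\|z\|^{d_\pm}\}.\]
We may assume $\epsilon R\geq2$, so that $H^{\pm1}$ at least doubles norms on $V^\pm$. If $z\in V^+$, then $H(z)\notin V^-$, since otherwise $\|z\|\geq2\|H(z)\|\geq4\|z\|$. Hence $H(V^+)\subset V^+$, and iterating the defining inequality gives $G^+\geq\log\|z\|-O(1)$ on $V^+$. Likewise $G^-\geq\log\|z\|-O(1)$ on $V^-$.
\end{proof}

\begin{theorem}\label{thm:green}
Let $H$ be a regular polynomial automorphism of $\CC^n$ and $\Phi$ a weakly differentially algebraic entire curve in $\CC^n$. Then
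\[\limsup_{r\to\infty}\frac{\max_{|t|\leq r}G^+(\Phi(t))}{M(r)}>0.\]
\end{theorem}

\begin{proof}
Otherwise $G^+\circ\Phi=o(M(r))$ uniformly on $|t|\leq r$. By Lemma \ref{lem:green}, we then have $G^-\circ\Phi=U+o(M(r))$ there. Applying the lemma at the points $H^j(\Phi(t))$, we get for each fixed $j\geq0$
\[\log^+\|H^j\circ\Phi\|=\max\bigl(d_+^{\,j}\,G^+\circ\Phi,\ d_-^{-j}\,G^-\circ\Phi\bigr)+O(1)=d_-^{-j}U+o(M(r)).\]
Thus every $d_-^{-j}$ is a growth ratio of $\Phi$. These numbers generate the group $\ZZ[1/d_-]$, which is not finitely generated, contradicting Theorem \ref{thm:ratios}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:intro}]
Part (a) follows from Theorem \ref{thm:green}, as $G^+$ vanishes on $K^+$.

For (b), suppose the map is nonconstant, and let $\Phi$ be its restriction to a line on which it is nonconstant. The derivatives of the $\Phi_i$ lie in a quotient of the ring generated by the partial derivatives of the map, so they generate a field of finite transcendence degree. This contradicts (a), by Lemma \ref{lem:basic}(2).

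For (c), we may assume $|q|<1$ after replacing $(H,q)$ by $(H^{-1},q^{-1})$. The formula $\Phi(t)=H^{-j}(\Phi(q^jt))$ extends $\Phi$ to $\CC$. Since $H^j(\Phi(t))\to\Phi(0)$, the image lies in $K^+$, and (a) applies.
\end{proof}

\subsection{Frank's function}\label{sec:frank}

\subsubsection{The linearizing map}
For $d\geq2$ and $0<|c|<1$, the map $(x,y)\mapsto(x^d+2cy,\,x/2)$ is a regular automorphism of $\CC^2$ with an attracting fixed point at the origin. Let $(f,g)$ be the biholomorphism from $\CC^2$ onto its basin which linearizes it and is tangent to the identity. By \cite[\S3.6]{Frank},
\begin{equation}\label{eq:frank}
(2g(z))^d=f(z)-c\,f(z/c),\qquad z\in\CC^2 .
\end{equation}
The main example in \cite{Frank} is $c=1/4$, $d=2$.

\begin{corollary}
For every nonzero $z\in\CC^2$, the function $t\mapsto f(tz)$ is not differentially algebraic. In particular, $f$ is not given by any term built from constants, $+$, $\cdot$ and differentially algebraic entire functions of one variable.
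\end{corollary}

\begin{proof}
If $f(tz)$ were differentially algebraic, so would be $g(tz)$, by \eqref{eq:frank}. As $t\mapsto(f(tz),g(tz))$ is an entire curve in $K^+$, this contradicts Theorem \ref{thm:intro}. The restriction to a line of a term as in the statement is differentially algebraic.
\end{proof}

The Mittag-Leffler functions $\sum_k t^k/\Gamma(\alpha k+\beta)$, for positive integers $\alpha$ and $\beta$, satisfy linear differential equations over $\CC(t)$. The corollary therefore proves Frank's conjecture that no term in these functions gives $f$.

\subsubsection{Existential definitions}
One may also allow implicit definitions, and any parametrization of the basin. The passage from definability to differential equations below is a familiar argument; compare \cite{Wilkie}.

\begin{corollary}
Let $H$ be a regular polynomial automorphism of $\CC^n$. Expand the complex field by all differentially algebraic entire functions of one variable. Then no nonconstant holomorphic map $\CC^m\to\CC^n$ with image in $K^+$ has a graph which is existentially definable with parameters.
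\end{corollary}

\begin{proof}
Restricting to a line, it suffices to show that an entire curve $\Phi$ with existentially definable graph is differentially algebraic. We introduce new variables to remove nested terms and inequations, and use products to remove disjunctions. The graph of $\Phi$ is then the projection to the coordinates $z_0,\dots,z_n$ of the common zero set $X$ of finitely many elements of a ring $\cA$ of entire functions of $z_0,\dots,z_N$. Here $\cA$ is generated over $\CC$ by the $z_i$ and by the values at the $z_i$ of finitely many differentially algebraic functions and all their derivatives. It has finite transcendence degree and is closed under partial differentiation.

Since $X$ has countably many irreducible components, $z_0$ is nonconstant on one of them, say $Y$. Let $\fp\subset\cA$ be the ideal of $Y$, and $L$ the fraction field of $\cA/\fp$. The forms $da$ with $a\in\fp$ vanish along $Y$ and $dz_0$ does not, so $dz_0$ is not in their $L$-span. Hence there is a vector field $\xi$ with coefficients in $\cA$ such that $\xi\fp\subset\fp$ and $\xi z_0\notin\fp$. Its integral curves through points of $Y$ lie in $X$, where $z_i=\Phi_i(z_0)$ for $1\leq i\leq n$. Differentiating along them, we find that
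\[\Phi_i^{(l)}(z_0)=\bigl((\xi z_0)^{-1}\xi\bigr)^l z_i\in L\]
on $Y$ for all $l$. Since $L$ has finite transcendence degree and $z_0(Y)$ has nonempty interior, $\Phi_i$ is differentially algebraic.
\end{proof}

In particular no such map is existentially definable in the complex exponential field. We prove nothing here about definitions with alternating quantifiers.

\subsection{Further examples}

\begin{example}
Let $n\geq2$, let $p$ be a polynomial of degree $d\geq2$, and let $a\neq0$ and $|q|\neq0,1$. Then no nonconstant entire solution of
\[f(q^nt)=p\bigl(f(q^{n-1}t)\bigr)+af(t)\]
is differentially algebraic. Indeed, $\Phi(t)=(f(t),\dots,f(q^{n-1}t))$ satisfies $\Phi(qt)=S(\Phi(t))$ for $S(z)=(z_2,\dots,z_n,p(z_n)+az_1)$. The top-degree part of $S^{n-1}$ vanishes exactly on $z_n=0$. The nonzero entries of the top-degree part of $S^{-(n-1)}$ are multiples of $z_1^d,\dots,z_{n-1}^d$. Thus $S^{n-1}$ is regular, and Theorem \ref{thm:intro}(c) applies. Unlike in Ritt's theorem, there are no exceptional polynomials $p$.
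\end{example}

\begin{example}
For a H\'enon map and $b>0$, the domain $\{G^+<b\}$ is one of Forn\ae ss's short $\CC^2$'s \cite{Fornaess}, and the level set $\{G^+=b\}$ is foliated by entire curves \cite{HOV}. The points of these curves escape to infinity, and the curves are not periodic. By Theorem \ref{thm:green} they are nevertheless not weakly differentially algebraic, and neither is any entire curve in $\{G^+<b\}$.
\end{example}

\begin{example}\label{eg:trace}
Consider the automorphism $H(x,y,z)=(y,z,yz-x)$ of $\CC^3$, whose iterates have Fibonacci numbers as degrees. Let $\beta=(\sqrt5-1)/2$, so that $\beta^2=1-\beta$, and let
\[\Phi(t)=(2\cos t,\ 2\cos\beta t,\ 2\cos\beta^2t).\]
Then $H(\Phi(t))=\Phi(\beta t)$, so $\Phi$ is a differentially algebraic entire curve of points with bounded forward orbit. We have $\log^+\|H^j(\Phi(t))\|=\beta^j|\operatorname{Im}t|+O(1)$, and hence every $\beta^j$ is a growth ratio. Thus growth ratios may accumulate at $0$. Here they generate the finitely generated group $\ZZ+\ZZ\beta$, because $\beta$, unlike $1/d_-$, is an algebraic integer.
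\end{example}

\begin{thebibliography}{99}

\bibitem{ADH}
M.~Aschenbrenner, L.~van den Dries and J.~van der Hoeven, \emph{Asymptotic Differential Algebra and Model Theory of Transseries}, Ann. of Math. Stud. 195, Princeton University Press, 2017.

\bibitem{BB}
P.-G.~Becker and W.~Bergweiler, Hypertranscendency of conjugacies in complex dynamics, \emph{Math. Ann.} 301 (1995), 463--468.

\bibitem{BS}
E.~Bedford and J.~Smillie, Polynomial diffeomorphisms of $\CC^2$: currents, equilibrium measure and hyperbolicity, \emph{Invent. Math.} 103 (1991), 69--99.

\bibitem{Brunella}
M.~Brunella, Minimal models of foliated algebraic surfaces, \emph{Bull. Soc. Math. France} 127 (1999), 289--305.

\bibitem{Eremenko}
A.~Eremenko, Value distribution and potential theory, \emph{Proceedings of the International Congress of Mathematicians}, Vol.~II (Beijing, 2002), 681--690.

\bibitem{FJ}
C.~Favre and M.~Jonsson, Eigenvaluations, \emph{Ann. Sci. \'Ecole Norm. Sup.} (4) 40 (2007), 309--349.

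\bibitem{Fornaess}
J.~E.~Forn\ae ss, Short $\CC^k$, \emph{Adv. Stud. Pure Math.} 42 (2004), 95--108.

\bibitem{Frank}
M.~Frank, A Fatou--Bieberbach definition of the reals that does not come from exponential quotients, arXiv:2612.11794, 2026.

\bibitem{FM}
S.~Friedland and J.~Milnor, Dynamical properties of plane polynomial automorphisms, \emph{Ergodic Theory Dynam. Systems} 9 (1989), 67--99.

\bibitem{GS}
D.~Yu.~Grigor'ev and M.~F.~Singer, Solving ordinary differential equations in terms of series with real exponents, \emph{Trans. Amer. Math. Soc.} 327 (1991), 329--351.

\bibitem{Hormander}
L.~H\"ormander, \emph{Notions of Convexity}, Progr. Math. 127, Birkh\"auser, 1994.

\bibitem{HOV}
J.~H.~Hubbard and R.~W.~Oberste-Vorth, H\'enon mappings in the complex domain I: the global topology of dynamical space, \emph{Publ. Math. IH\'ES} 79 (1994), 5--46.

\bibitem{Ostrowski}
A.~Ostrowski, \"Uber Dirichletsche Reihen und algebraische Differentialgleichungen, \emph{Math. Z.} 8 (1920), 241--298.

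\bibitem{Poincare}
H.~Poincar\'e, Sur une classe nouvelle de transcendantes uniformes, \emph{J. Math. Pures Appl.} (4) 6 (1890), 313--365.

\bibitem{Ritt}
J.~F.~Ritt, Transcendental transcendency of certain functions of Poincar\'e, \emph{Math. Ann.} 95 (1926), 671--682.

\bibitem{RR}
J.-P.~Rosay and W.~Rudin, Holomorphic maps from $\CC^n$ to $\CC^n$, \emph{Trans. Amer. Math. Soc.} 310 (1988), 47--86.

\bibitem{Scanlon}
T.~Scanlon, A model complete theory of valued $D$-fields, \emph{J. Symbolic Logic} 65 (2000), 1758--1784.

\bibitem{Sibony}
N.~Sibony, Dynamique des applications rationnelles de $\mathbb{P}^k$, \emph{Panor. Synth\`eses} 8, Soc. Math. France, 1999, 97--185.

\bibitem{Wilkie}
A.~J.~Wilkie, Some local definability theory for holomorphic functions, \emph{Model Theory with Applications to Algebra and Analysis}, Vol.~1, Cambridge University Press, 2008, 197--213.

\end{thebibliography}

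\end{document}
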